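\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On curves whose class group has small exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

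The class group of an $\F_{q^2}$-maximal curve is killed by $q+1$, which can be much smaller than the genus. We prove an asymptotic converse. If a curve of large genus $g$ over any finite field has class group of exponent at most $g^{2/3-\varepsilon}$, then over a suitable extension it attains the Hasse--Weil bound up to a factor $1-o(1)$. The Suzuki curves show that $2/3$ is best possible. More generally, exponent at most $g^{(n+1)/(n+2)-\varepsilon}$ forces the Drinfeld--Vl\u adu\c t sum of the curve to be at least $(1-o(1))g/\cos\frac{\pi}{n+2}$. The Hermitian, Suzuki and Ree curves attain this bound for $n=1,2,4$.

\section{Introduction}

Let $X$ be a projective, non-singular, absolutely irreducible curve of genus $g$ over the field $\F_r$ of characteristic $p$, and let $N_k$ be the number of its $\F_{r^k}$-rational points. The Hasse--Weil bound reads
$$N_k\le r^k+1+2gr^{k/2},$$
and $X$ is $\F_{r^k}$-maximal when equality holds.

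The basic examples over $\F_{q^2}$ are the Hermitian curve $\cH_q$ and its quotients. They are not the only ones: the Garcia--Stichtenoth curve \cite{GS}, the GK curve \cite{GK} and their generalizations are, with a few small exceptions, not quotients of $\cH_q$. The last open cases of this were settled by Giulietti, Montanucci and Zini \cite{GMZ}. Recently Ma and Wang \cite{MW1,MW2} dealt with non-Galois coverings, and proved that for $q\ge125$ every maximal curve of genus greater than $(q^{5/3}-2q+q^{2/3})/2$ is a quotient of $\cH_q$.

The geometric theory of maximal curves rests on the linear equivalence $qP+F(P)\sim(q+1)P_0$, where $F$ is the Frobenius map and $P_0$ is a rational point \cite{RS,FGT}. It implies that $q+1$ kills the group of rational divisor classes of degree zero. For all the curves just named, the exponent of this group is therefore far smaller than the genus. We ask whether this property alone, with no assumption on the number of points, singles out curves of this kind.

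From now on $e$ is the exponent of the group of $\F_r$-rational divisor classes of degree zero on $X$. Lower bounds for $e$ were studied by Madan and Madden \cite{MM}, and bounds by a small power of $g$ are due to Stichtenoth \cite{St} and to Kadets and Keliher \cite{KK}. In the following results the constants do not depend on $r$ or $p$.

\begin{theorem}\label{main1}
For every $\varepsilon>0$ there are $c>0$ and $g_0$ with the following property. If $g\ge g_0$ and $e\le g^{2/3-\varepsilon}$, then there is $k\ge1$ such that $r^{k/2}\le(1+g^{-c})e$ and
$$N_k\ge r^k+1+2(1-g^{-c})\,g\,r^{k/2}.$$
If $g\ge g_0$ and $e\le\min(g,r)^{1-\varepsilon}$, the same conclusion holds with $k=1$.
\end{theorem}

\begin{theorem}\label{main2}
Let $n\ge0$ be an integer, $\theta_n=(n+1)/(n+2)$ and $0<\varepsilon<1$. If $g\ge g_0(n,\varepsilon)$ and $e\le g^{\theta_n-\varepsilon}$, then
$$\cos\Big(\frac{\pi}{n+2}\Big)\sum_{k\ge1,\ r^{k/2}\le g^{\theta_n}}\frac{N_k}{r^{k/2}}\ \ge\ (1-\varepsilon)g .$$
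\end{theorem}

For $n=0$ the conclusion is impossible, so $e\ge g^{1/2-o(1)}$ for every curve. Letting $n$ grow, we get $e\ge g^{1-o(1)}$ whenever $\sum_{r^{k/2}\le g/\log g}N_kr^{-k/2}\le g$. This is the sum in Tsfasman's form \cite{Ts} of the Drinfeld--Vl\u adu\c t bound.

Both theorems are sharp, as the Deligne--Lusztig curves show (see \cite[Chapt.~12]{HKT} and \cite{La}). In the table, $r=2r_0^2$ for the Suzuki curve and $r=3r_0^2$ for the Ree curve. Frobenius satisfies the displayed polynomial, so $e$ divides its value at $1$.
$$\begin{array}{l|c|c|c|c}
 &\text{polynomial}&g\sim&e&\text{points}\\ \hline
\text{Hermitian}&T+\sqrt r&r/2&O(g^{1/2})&N_1=r^{3/2}+1\\
\text{Suzuki}&T^2+2r_0T+r&r^{3/2}/\sqrt2&O(g^{2/3})&N_k=r^2+1\ (k\le3)\\
\text{Ree}&(T^2+r)(T^2+3r_0T+r)&\sqrt3\,r^{5/2}/2&O(g^{4/5})&N_k=r^3+1\ (k\le5)
\end{array}$$
These curves give asymptotic equality in Theorem \ref{main2} for $n=1,2,4$ respectively. They also show that $\theta_0,\theta_1,\theta_3$ cannot be increased in its hypothesis, and that $2/3$ cannot be increased in Theorem \ref{main1}. We stress that Theorem \ref{main1} is asymptotic: we do not prove that $X$ is exactly maximal.

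In Section 2 we show that all functions of small degree on a curve can be deformed simultaneously, with controlled denominators. The stabilization of a chain of ideals used there comes from the theory of zero estimates \cite{Ph}. Lemma \ref{radical} is close to results of Chardin and Philippon \cite{CP}, and its proof is modelled on centers of $F$-purity \cite{Sch}. In Section 3 a count in the style of St\"ohr and Voloch \cite{SV} yields a sum of graphs of powers of Frobenius which deforms, and so cannot have very negative self-intersection. Deformations of such sums were studied by Ihara \cite{Ih}, and their intersection numbers were used for upper bounds on $N_k$ by Hallouin and Perret \cite{HP}. Theorems \ref{main2} and \ref{main1} are deduced in Sections 4 and 5.

\section{Preliminary results}

We work over $\K=\overline{\F}_r$ and put $K=\K(X)$. The degree of $f\in K$ is the degree of its pole divisor $(f)_\infty$. For a point $z$, we write $\cO_z$ for its local ring, $u_z$ for a local parameter, and $A_z$ for its coefficient in a divisor $A$.

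\begin{lemma}\label{doubling}
Let $b\ge8$. There are $x_1,\dots,x_v\in K$ of degree at most $b$, with $v\le2\log_2b$, such that every $f\in K$ of degree at most $b$ is a quotient of two multilinear polynomials in $x=(x_1,\dots,x_v)$.
\end{lemma}

\begin{proof}
Suppose the $2^v$ square-free monomials in $v$ functions $x_l$ of degree at most $b$ are linearly independent. They lie in $L(\sum(x_l)_\infty)$, so $2^v\le vb+1$, whence $v\le2\log_2b$. Take such a system with $v$ maximal. Adjoining $f$ creates a linear relation, which can be solved for $f$.
\end{proof}

\begin{lemma}\label{radical}
Let $\fa\subset\K[Y]=\K[Y_1,\dots,Y_v]$ be generated by polynomials of degree at most $m$, and let $\fp$ be a minimal prime of $\fa$, of height $c$. Then the maximal ideal $\fm$ of $R=\K[Y]_\fp$ is generated by polynomials of degree at most $cm$.
\end{lemma}

\begin{proof}
Assume $c\ge1$. Let $y_1,\dots,y_c\in\fp$ generate $\fm$, and choose $L$ with $\fm^L\subset\fa R$. Let $Q$ be a large power of $p$, and write $\fb^{[Q]}$ for the ideal generated by the $Q$-th powers of the elements of $\fb$.

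Take a longest product of the given generators of $\fa$ that is not in $\fm^{[Q]}$. It has fewer than $cQ$ factors. Multiply it by elements $y_i$ as long as it stays outside $\fm^{[Q]}$; this takes fewer than $L$ steps. We obtain a polynomial $G$ of degree at most $cmQ+O(1)$ that generates the socle of $R/\fm^{[Q]}$. Write
$$y_iG=\sum_\mu g_{i\mu}^Q\,Y^\mu,\qquad 0\le\mu_1,\dots,\mu_v<Q .$$
For large $Q$ the polynomials $g_{i\mu}$ have degree at most $cm$. They lie in $\fm$, because $y_iG\in\fm^{[Q]}$ and the $Y^\mu$ form a basis of $R$ over $R^Q$. The ideal $\fb\subset R$ that they generate satisfies $\fm G\subset\fb^{[Q]}$.

If $\fb\ne\fm$, there are generators $z_1,\dots,z_c$ of $\fm$ with $\fb\subset(z_1^2,z_2,\dots,z_c)$. We have $G\equiv\lambda(z_1\cdots z_c)^{Q-1}$ modulo $\fm^{[Q]}$ with $\lambda$ a unit, and $z_1G\in(z_1^{2Q},z_2^Q,\dots,z_c^Q)$. Cancelling $z_1^Q$ modulo $(z_2^Q,\dots,z_c^Q)$ gives $(z_2\cdots z_c)^{Q-1}\in(z_1,z_2^Q,\dots,z_c^Q)$, which is false.
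\end{proof}

In the next statement $o(1)$ refers to $B\to\infty$ with $s$ fixed, uniformly in $X$.

\begin{proposition}\label{taylor}
Fix $s\ge1$ and let $B$ be large. Let $\cF$ be the set of functions in $K$ of degree at most $B$, and assume $\cF\ne\K$. There are $1\le\rho\le s$, a number $\beta\le B^{1+1/s+o(1)}$, and a map $f\mapsto\tilde f$ from $\cF$ to $K[[t]]=K[[t_1,\dots,t_\rho]]$ with the following properties, where $\cK$ is the field generated by all $\tilde f$.
\begin{itemize}
\item[i)] $\tilde f(0)=f$. The map fixes $\K$ and respects every relation $f_1+f_2=f_3$ or $f_1f_2=f_3$ in $\cF$.
\item[ii)] For each separating $u\in K$ there is a substitution $t_l\mapsto t_l(\sigma)\in\sigma K[[\sigma]]$ that turns every $\tilde f$ into the series $\sum_jD_u^{(j)}(f)\sigma^j$ of Hasse derivatives of $f$.
\item[iii)] If $L(A)\subset\cF$, there is a divisor $E\ge0$ of degree at most $\beta$ such that, for every point $z$, the ring $R_z=\cO_z[[t/u_z^{E_z}]]$ contains $u_z^{A_z}\tilde f$ for all $f\in L(A)$, and its fraction field contains $\cK$.
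\item[iv)] $\cK$ is the function field of a variety $V\subset\mathbb A^v$ of dimension $\rho$, with $v\le2\log_2B$. Setting $t=0$ gives a generically unramified map $x:X\dashrightarrow V$ whose image meets the smooth locus. Every $\tilde f$ is a quotient of polynomials of degree at most $v$ whose denominator is non-zero on $x(X)$. If $\rho=s$, then $\deg V\le B^{1/s+o(1)}$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $x$ as in Lemma \ref{doubling} with $b=B$. Let $D=\sum(x_l)_\infty$, let $I\subset\K[Y]$ be the ideal of relations of $x$, and let $I_m$ be the set of its elements of degree at most $m$.

{\bf The variety.} Polynomials of degree at most $m$ in $x$ lie in $L(mD)$, which has dimension at most $mvB+1$. Hence any $s+1$ linear forms in $x$ satisfy a non-trivial relation of degree at most
$$m_0=\lceil(2(s+1)!\,vB)^{1/s}\rceil ,$$
and $m_0\ge3v$ for large $B$. So for $m\ge m_0$ the height of $I_m\K[Y]_I$ lies between $v-s$ and $v-1$. It is non-decreasing in $m$. Thus there is $m$ with $m_0\le m\le v^{2s}m_0$ for which it takes the same value $c$ at $m$ and at $v^2m$. Choose a prime $\fp$ of height $c$ with $I_{v^2m}\subset\fp\subset I$. It is minimal over $I_m$. Let $V$ be its zero set, and $\rho=v-c$.

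By Lemma \ref{radical}, $\fp\K[Y]_\fp$ has generators $G_1,\dots,G_c$ of degree at most $vm$. As $\K$ is perfect, we may number the variables so that $J=\det(\partial G_i/\partial Y_l)_{l>\rho}$ is not in $\fp$. Since $\deg J\le v^2m$, it is not in $I$ either. Therefore $\K[Y]_I/(G_1,\dots,G_c)$ is regular, and the $G_i$ generate $\fp\K[Y]_I$.

There is a unique $\tilde x\in K[[t]]^v$ with $\tilde x(0)=x$, with $\tilde x_l=x_l+t_l$ for $l\le\rho$, and with all $G_i(\tilde x)=0$. Its ideal of relations is $\fp$. For $f=U(x)/U'(x)$ with $U,U'$ multilinear, put $\tilde f=U(\tilde x)/U'(\tilde x)$. Since $I_{3v}\subset\fp$, this is well defined and satisfies i). The Hasse series of $x$ also solves the equations $G_i=0$, so uniqueness gives ii).

Extracting $p$-th roots shows that $\cF$ contains a separating function, so $x$ is generically unramified. If $\rho=s<v$, a general linear projection maps $V$ birationally onto a hypersurface of $\mathbb A^{s+1}$ of the same degree, so $\deg V\le m_0$. This gives iv).

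{\bf The denominators.} The divisor $D_J=\dv J(x)+c(vm-1)D$ is effective, of degree at most $v^3mB$. Fix $z$ and write $u=u_z$. The polynomials $u^{vmD_z}G_i(Y/u^{D_z})$ have coefficients in $\cO_z$ and vanish at $\xi=u^{D_z}x\in\cO_z^v$. Their Jacobian matrix $M$ at $\xi$ in the last $c$ variables has determinant $\delta$ of order $(D_J)_z$.

Substitute $Y=\xi+(\delta^2y,\delta w)$, where $y$ has $\rho$ entries and $w$ has $c$, and multiply the system by $\delta^{-2}\operatorname{adj}M$. It becomes
$$w+(\text{linear in }y)+(\text{terms of degree}\ge2\text{ in }y,w)=0,$$
with coefficients in $\cO_z$. So its solution $w$ has entries in $(y)\cO_z[[y]]$. Taking $y=u^{D_z}t/\delta^2$, we see that $u^{D_z}\tilde x$ has entries in $\cO_z[[t/u^{2(D_J)_z}]]$.

For a multilinear $U$ with $U(x)\ne0$, let $D_U=\dv U(x)+vD$. This divisor is effective, of degree at most $v^2B$, and $U(\tilde x)/U(x)$ is a unit of $\cO_z[[t/u^{(2D_J+D_U)_z}]]$. Hence for $f=U(x)/U'(x)\in L(A)$ there is a least divisor $E(f)\ge2D_J$ such that $u_z^{A_z}\tilde f\in\cO_z[[t/u_z^{E(f)_z}]]$ for all $z$. For $f\neq0$ it is at most $2D_J+D_U+D_{U'}$, so its degree is at most $\beta=4v^3mB$.

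Let $E$ be the maximum of the $E(f)$ over a basis of $L(A)$. By linearity $E(f)\le E$ for all $f\in L(A)$, with equality outside finitely many proper subspaces. As $\K$ is infinite, $\deg E\le\beta$. This proves iii).
\end{proof}

We apply these expansions to correspondences. Let $X'$ be a second copy of $X$, with function field $K'$. Call a non-zero $h\in K\otimes K'$ \emph{admissible} if $h\in L(A_0)\otimes K'$ for some effective $A_0$ of degree at most $B$. On $X\times X'$ write
\begin{equation}\label{Z}
\dv h=Z(h)-A\times X'-X\times A',
\end{equation}
where $Z(h)$ contains no fibre of either projection. Then $Z(h)\ge0$, $A\le A_0$ and $h\in L(A)\otimes L(A')$. Applying $f\mapsto\tilde f$ to the first factor gives $\tilde h\in\cK\otimes L(A')$, and an effective divisor $Z(\tilde h)=\dv\tilde h+A'$ on the curve $X'_\cK$.

The section $\tilde h$ defines a relative Cartier divisor on the regular scheme $X'\times\Spec K[[t]]$. If $0\le\cW\le Z(\tilde h)$ is a divisor on $X'_\cK$, its closure is therefore a relative Cartier divisor too. Its fibre at $t=0$ is a divisor on $X'_K$, whose closure in $X\times X'$ we denote by $\cW_0$. The operation $\cW\mapsto\cW_0$ does not depend on $h$, is additive, preserves degrees, and sends $Z(\tilde h)$ to $Z(h)$.

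\begin{lemma}\label{intersection}
Let $h$ be admissible, $0\le\cW\le Z(\tilde h)$, and $C=\cW_0$. Let $\varphi:X'\to X$ be non-constant, and suppose that $\Gamma=\{(\varphi(P),P)\}$ has multiplicity $a$ in $C$. Then $C\cdot\Gamma\ge-a\beta\deg\varphi$.
\end{lemma}

\begin{proof}
Take $E$ as in Proposition \ref{taylor} iii) for the divisor $A$ of \eqref{Z}. For each $z$, the section $u_z^{A_z}\tilde h$ is non-zero on the closed fibre of the regular scheme $X'\times\Spec R_z$, so it defines a relative Cartier divisor. Since $\cK$ lies in the fraction field of $R_z$, the divisor $\cW$ extends to a relative Cartier subdivisor. Its base change to $K[[t]]$ is the closure considered above, and its restriction to $t/u_z^{E_z}=0$ is $C$. At a point $(z,P)\in\Gamma$ it therefore has an equation
$$w=\sum_\mu w_\mu\,u_z^{-|\mu|E_z}\,t^\mu,$$
where the $w_\mu$ are regular at $(z,P)$ and $w_0$ is a local equation of $C$.

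Let $\cO$ be the local ring of $X\times X'$ at the generic point of $\Gamma$. Any two of these equations differ by a unit of $\cO[[t]]$. Hence the order $\nu$ in $t$ of $w|_\Gamma$ does not depend on the point. If $\nu$ is finite, a non-zero coefficient of degree $\nu$ defines a global section of the restriction to $\Gamma$ of the line bundle of $C+\nu E\times X'$. Thus $C\cdot\Gamma\ge-\nu\beta\deg\varphi$.

It remains to show $\nu\le a$. Let $u\in K$ be separating. Then $y=u\otimes1-1\otimes\varphi^*u$ is a uniformizer of $\cO$. The substitution in ii) turns $\tilde h$ into the Hasse series of $h$ in the first variable, which is a unit of $\cO[[\sigma]]$ times a power of the prime element $y+\sigma$. Now $w$ divides $\tilde h$, and $w_0$ has order $a$ in $\cO$. So $w$ turns into a unit times $(y+\sigma)^a$. On $y=0$ this has order $a$ in $\sigma$, whence $\nu\le a$.
\end{proof}

\section{A small exponent gives a relation between powers of Frobenius}

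In this and the following sections we fix $0<\theta<1$ and assume that $e\le g^\theta$ and that $g$ is large. All estimates are uniform in $r$ and $X$. Let $F$ be the Frobenius map of $X$ over $\F_r$, and let $\alpha$ run over its $2g$ eigenvalues on the Jacobian.

The class number lies between $(\sqrt r-1)^{2g}$ and $e^{2g}$, so $\sqrt r\le e+1\le g$. By the Hasse--Weil bound, if $r^\kappa\ge g^3$ then $X$ has at least $r^\kappa/2$ points of exact degree $\kappa$. For two places $\fp,\fp_0$ of the same degree, $e\fp-e\fp_0$ is principal. This gives a non-constant $\F_r$-rational function of degree $O(e\log g)$, and so
\begin{equation}\label{gonality}
N_k=O(g^\theta r^k\log g)\qquad\text{for all }k\ge1 .
\end{equation}

On $X\times X'$, let $\Gamma_i=\{(F^iP,P)\}$ for $i\ge0$ and $\Gamma_i=\{(z,F^{-i}z)\}$ for $i<0$. Fix $s\ge1$, and apply Proposition \ref{taylor} with $B=\lceil g^\theta\log^3g\rceil$.

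\begin{proposition}\label{relation}
There are an admissible $h$ and a prime divisor $\cW\le Z(\tilde h)$ of $X'_\cK$ such that
$$\cW_0=\sum_{i\ge0}a_i\Gamma_i\ne0,\qquad 0\le a_i\le e,\qquad\sum a_i\le B .$$
\end{proposition}

\begin{proof}
Put
$$\kappa_0=\lceil7\log_rg\rceil,\qquad b=2e\kappa_0,\qquad j=\lceil4\kappa_0\log_2b\rceil,\qquad\kappa=j+2\kappa_0 .$$
Then $b\ge8$ and $\kappa=O(\log^2g)$, so $2e\kappa\le B$. Fix a place $\fp_0$ of degree $\kappa$, and let $A=e\fp_0$.

{\bf A family of sections.} Let $\mathcal P$ be the bundle of principal parts with fibre $\cO_X(A)/\cO_X(A-ez)$ at $z$. Consider the evaluation map
$$L(A)\otimes\cO_{X'}\longrightarrow\cJ=\bigoplus_{i=0}^j(F^i)^*\mathcal P ,$$
and let $\cE$ be its kernel. The bundle $\cJ$ is filtered by line bundles of positive degrees $r^i(e\kappa+l(2g-2))$, $0\le l<e$. So all its subsheaves have degree at most $\deg\cJ\le\Delta:=r^jg^3$. The image of the map has non-negative degree. It follows that $\deg\cE\ge-\Delta$ and that the rank of the map drops at no more than $\Delta$ points.

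Call $P\in X'$ \emph{good} if it has exact degree $\kappa$ and the rank does not drop at $P$. There are at least $r^\kappa/4$ good points. If $P$ is good and belongs to the place $\fp$, the fibre $\cE_P$ contains the section of $\cO_X(A)$ with divisor $e\fp$. In particular $\cE\ne0$.

Let $\cB$ be the divisorial part of the zero scheme on $X\times X'$ of the evaluation map from $\cE$ to $\cO_X(A)$. It contains no fibre $X\times\{P\}$, and
\begin{equation}\label{base}
\cB\ge e(\Gamma_0+\dots+\Gamma_j),\qquad\cB|_{X\times\{P\}}\le e\fp\quad\text{for good }P .
\end{equation}

{\bf The components of $\cB$.} The divisor $\cB$ has degree at most $e\kappa$ on $X\times\{P\}$. It has degree at most $\Delta$ on a general $\{z\}\times X'$. Indeed, the kernel of the evaluation $\cE\to\cO_{X'}$ at $z$ has non-positive degree, so the image has degree at least $-\Delta$.

Suppose a component $\Lambda$ of $\cB$ differs from all $\Gamma_i$ with $-\kappa_0\le i\le j+\kappa_0$. For $i\ge0$, choose $u:X\to\mathbb P^1$ of degree at most $2g+1$ such that $u(z)=u(F^iP)$ does not hold identically on $\Lambda$. This shows $|\Lambda\cap\Gamma_i|\le(2g+1)(\Delta+r^ie\kappa)$. For $i<0$ we get in the same way $|\Lambda\cap\Gamma_i|\le(2g+1)(r^{-i}\Delta+e\kappa)$. So at most $r^{j+\kappa_0}g^6\le r^\kappa/g$ points of $\Lambda$ lie on these graphs.

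But the indices $i$ cover all residues modulo $\kappa$. By \eqref{base}, $\Lambda$ has a point on one of the graphs over each good $P$, a contradiction. Hence
$$(1\times F^{\kappa_0})^*\cB=\sum_{i\ge0}c_i\Gamma_i,$$
and \eqref{base} gives $c_i\le e$ and $\sum c_i\le e\kappa$.

{\bf A common factor.} Let $h,h'\in L(A)\otimes K'$ be the pull-backs by $1\times F^{\kappa_0}$ of two general rational sections of $\cE$. Then $\min(Z(h),Z(h'))=\sum c_i\Gamma_i$. For almost all $P$, the function $h(\cdot,P)/h'(\cdot,P)$ has degree at most $e\kappa-e(j+1)\le b$. By Lemma \ref{doubling} it is a quotient of two elements of $L(D)$, where $D\ge0$ does not depend on $P$ and
$$\deg D\le2b\log_2b<e(j+1).$$
A homogeneous linear system with a non-zero solution at almost all $P$ has one over $K'$. So $hy'=h'y$ for some non-zero $y,y'\in L(D)\otimes K'$. Since $\deg(A+D)\le B$, Proposition \ref{taylor} i) gives $\tilde h\tilde y'=\tilde h'\tilde y$, and hence
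$$Z(\tilde h)+Z(\tilde y')=Z(\tilde h')+Z(\tilde y).$$
Let $\cG=\min(Z(\tilde h),Z(\tilde h'))$. If $\cG=0$, then $Z(\tilde h)\le Z(\tilde y)$, and so $Z(h)\le Z(y)$. On a general fibre $X\times\{P\}$ this gives $e(j+1)\le\deg D$, which is false. Any prime component $\cW$ of $\cG$ now satisfies $0\ne\cW_0\le\sum c_i\Gamma_i$.
\end{proof}

\begin{corollary}\label{small}
The polynomial $R(T)=\sum a_iT^i$ satisfies
$$\sum_\alpha|R(\alpha)|^2\le g^{\theta(1+1/s)+o(1)}\sum a_i^2r^i .$$
\end{corollary}

\begin{proof}
For $i,l\ge0$ we have $\Gamma_i\cdot\Gamma_l=r^i+r^l-\sum_\alpha\alpha^i\bar\alpha^{\,l}$. So $C=\cW_0$ has $C^2=2R(1)R(r)-\sum|R(\alpha)|^2$. Lemma \ref{intersection} gives $C^2\ge-\beta\sum a_i^2r^i$. Finally, $R(1)\le B$ and $R(r)\le\sum a_i^2r^i$.
\end{proof}

\section{$X$ has many points, for any $\theta<1$}

Here we prove Theorem \ref{main2} and the second assertion of Theorem \ref{main1}. Choose $s$ with $\theta(1+1/s)<1$. Let $\omega=g^\eta$, where $\eta>0$ is a sufficiently small constant. Put $M=\deg R$ and
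$$b_i=a_ir^{i/2}\Big(\sum_l a_l^2r^l\Big)^{-1/2},\qquad\tau_k=\frac{N_k-r^k-1}{2g\,r^{k/2}}\quad(k\ge1),$$
with $b_i=0$ for $i<0$. Then $\sum b_i^2=1$ and, as $a_M\ge1$,
\begin{equation}\label{decay}
0\le b_i\le a_ir^{(i-M)/2}.
\end{equation}
By the Hasse--Weil bound, by $N_k\ge0$, and by \eqref{gonality},
\begin{equation}\label{tau}
|\tau_k|\le1,\qquad\tau_k\ge-r^{k/2}/g,\qquad|\tau_k|=O(g^{\theta-1}r^{k/2}\log g).
\end{equation}
On Laurent polynomials we use the Hermitian form with $\|\phi\|^2=\frac1{2g}\sum_\alpha|\phi(\alpha/\sqrt r)|^2$. Each $T^i$ has norm $1$, and $\langle T^i,T^l\rangle=-\tau_{|i-l|}$ for $i\ne l$. Corollary \ref{small} gives
\begin{equation}\label{norm}
\Big\|\sum b_iT^i\Big\|\le1/\omega .
\end{equation}
Consequently, if $I$ is a set of indices with $\sum_{i\notin I}b_i=O(1/\omega)$, then
\begin{equation}\label{quadratic}
\sum_{k\ge1}\tau_k\sum_{i,\,i+k\in I}2b_ib_{i+k}=1-O(\omega^{-2}).
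\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume $\varepsilon<\theta_n$, and take $\theta=\theta_n-\varepsilon$. By \eqref{decay} and $a_i\le g^\theta$, we can apply \eqref{quadratic} to
$$I=\{i\le M:\ r^{(M-i)/2}\le g^\theta\omega\}.$$
Only values of $k$ with $r^{k/2}\le g^\theta\omega\le g^{\theta_n}$ occur. By \eqref{tau}, those with $r^{k/2}\le g^{1-\theta}/\omega$ contribute $O(\omega^{-1}\log g)$ in total.

Let $k$ be any other value. Since $\theta<\theta_n$, we have $(g^{1-\theta}/\omega)^{n+1}>g^\theta\omega$ for small $\eta$. So $I$ has at most $n+1$ elements in each residue class modulo $k$. The adjacency matrix of a path with $n+1$ vertices has largest eigenvalue $2\cos\frac\pi{n+2}$. Hence the inner sum in \eqref{quadratic} lies between $0$ and $2\cos\frac\pi{n+2}$. As $\tau_k\le N_k/(2gr^{k/2})$, the theorem follows.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{main1}]
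We may assume $\varepsilon<1$, and take $\theta=1-\varepsilon$. The case $n=0$ of Theorem \ref{main2} gives $r\ge e\ge g^{1/3}$. By \eqref{decay},
$$\sum_{i\le M-2}b_i=O(e/r)=O(g^{-\varepsilon/3}).$$
So \eqref{quadratic} holds for $I=\{M-1,M\}$. Since $0\le2b_{M-1}b_M\le1$, we get $\tau_1\ge1-O(\omega^{-2})$. We have already seen that $\sqrt r\le e+1$.
\end{proof}

\section{$X$ is nearly maximal over an extension, for any $\theta<2/3$}

It remains to prove the first assertion of Theorem \ref{main1}. Let $\theta<2/3$, take $s=2$, and keep the notation of Section 4. Now $V$ has dimension at most two, and intersection theory on $V$ restricts the coefficients of $R$.

\begin{lemma}\label{bezout}
There is $d\le g^{\theta/2+o(1)}$, $d\ge1$, such that $a_i>d$ for at most one index $i$.
\end{lemma}

\begin{proof}
Let $S$ be a resolution of the projective closure of $V$ which is an isomorphism over the smooth locus. Let $W\subset S\times X'$ be the closure of $\cW$. It is a prime divisor that dominates $S$. Near the generic point of $x(X)$ it is part of the relative divisor defined by $\tilde h$. So over a dense open subset of $X$, its pull-back by $x\times1$ is $\sum a_i\Gamma_i$. In particular $W$ dominates $X'$.

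The graphs $\Gamma_i$ have distinct images under $x\times1$. If $\dim V=1$, then $W$ is an irreducible curve, so only one $a_i$ is non-zero and there is nothing to prove. Assume $\dim V=2$, and let $H$ be the hyperplane class on $S$.

The fibres $W_P\subset S$ are algebraically equivalent, and each curve of $S$ lies in only finitely many of them. Hence they are nef. For general $P$, the divisor $W_P$ is contained in the zero divisor of $\tilde h(\cdot,P)$, which is a quotient of polynomials of degree at most $v$. So $vH-W_P$ is equivalent to an effective divisor, and
$$W_P^2\le vH\cdot W_P\le v^2\deg V=:d .$$
By Proposition \ref{taylor} iv), $d\le g^{\theta/2+o(1)}$.

Let $i<l$ with $a_i,a_l>0$. The irreducible surfaces $W$ and $(1\times F^{l-i})^{-1}(W)$ are distinct, since the finite set $\{j:a_j>0\}$ is not invariant under a translation. So for general $P$ the curves $W_P$ and $W_{F^{l-i}P}$ have no common component. At $x(F^lP)$ they meet the smooth branch of $x(X)$ with multiplicities $a_l$ and $a_i$ respectively. Their local intersection number is therefore at least $\min(a_i,a_l)$, and so $\min(a_i,a_l)\le W_P^2\le d$.
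\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{main1}]
We may assume $\varepsilon<2/3$, and take $\theta=2/3-\varepsilon$. Pairing with $T^l$ and using \eqref{norm}, we get
\begin{equation}\label{linear}
b_l=\sum_{i\ne l}\tau_{|i-l|}\,b_i+O(1/\omega)\qquad\text{for every integer }l .
\end{equation}
Let $a_{i_0}$ be a largest coefficient of $R$, and put
$$I=\{i\le M:\ r^{(M-i)/2}\le d\omega\}.$$
Then $|I|=O(\log g)$. By Lemma \ref{bezout} and \eqref{decay}, the $b_i$ with $i\notin I\cup\{i_0\}$ have sum $O(1/\omega)$.

Call $k\ge1$ \emph{short} if $r^{k/2}\le d\omega$. All positive differences of elements of $I$ are short. Since $3\theta/2<1$, \eqref{tau} gives for small $\eta$
$$\sum_{k\text{ short}}|\tau_k|=O(g^{\theta-1}d\,\omega\log g)=O(1/\omega).$$
If $i_0\in I$, then \eqref{linear} gives $b_l=O(1/\omega)$ for all $l\in I$, contrary to $\sum b_i^2=1$. So $i_0<\min I$, and \eqref{linear} becomes
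\begin{equation}\label{two}
b_i=\tau_{i-i_0}b_{i_0}+O(1/\omega)\quad(i\in I),\qquad b_{i_0}=\sum_{i\in I}\tau_{i-i_0}b_i+O(1/\omega).
\end{equation}
Let $i_1\in I$ maximize $b_i$ on $I$. As $|\tau_k|\le1$ and $\sum b_i^2=1$, these equations give $b_{i_0}\gg(\log g)^{-1/2}$ and $b_{i_1}\gg(\log g)^{-3/2}$. By \eqref{decay} it follows that $r^{(M-i_0)/2}\le e\log g$. So \eqref{tau} gives
\begin{equation}\label{positive}
\tau_k\ge-\omega^{-2}\qquad\text{for }k\le M-i_0 .
\end{equation}

We show that $i_1$ is the only index of $I$ that matters. Let $i<i'$ be in $I$, and put $l=i_0+i'-i$. Then $i_0<l<i'$, and $l-i_0$ is short. We have $b_l=O(1/\omega)$: this follows from \eqref{two} if $l\in I$, and was noted above otherwise. Consider \eqref{linear} for this $l$. The term with index $i_0$ is $O(1/\omega)$, and the term with index $i'$ is $\tau_{i-i_0}b_{i'}$. By \eqref{positive}, the other terms have sum at least $-O(1/\omega)$. Hence $\tau_{i-i_0}b_{i'}\le O(1/\omega)$. Multiplying by $b_{i_0}$ and using \eqref{two}, we obtain
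$$b_ib_{i'}=O(1/\omega).$$
Therefore the $b_i$ with $i\in I\setminus\{i_1\}$ have sum $O(\omega^{-1/2})$.

With $k=i_1-i_0$, the equations \eqref{two} now read
$$b_{i_1}=\tau_kb_{i_0}+O(\omega^{-1/2}),\qquad b_{i_0}=\tau_kb_{i_1}+O(\omega^{-1/2}),$$
while $b_{i_0}^2+b_{i_1}^2=1-O(1/\omega)$. Adding the two equations gives $\tau_k=1-O(\omega^{-1/2})$, which is the required bound for $N_k$. It follows that $b_{i_1}/b_{i_0}=1+O(\omega^{-1/2})$, and so
$$r^{k/2}=\frac{a_{i_0}}{a_{i_1}}\cdot\frac{b_{i_1}}{b_{i_0}}\le\big(1+O(\omega^{-1/2})\big)\,e .$$
Thus the theorem holds with $c=\eta/3$.
\end{proof}

\end{document}
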